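# Local Linear Convergence of Forward–Backward-type Methods without Non-degeneracy or Restricted Injectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang, Fadili and Peyré proved that inertial Forward–Backward (FB) methods converge locally linearly under three assumptions: partial smoothness, non-degeneracy and restricted injectivity. We show that, in an explicit range of parameters, quadratic growth can replace all three. The only exception occurs when the inertia tends to 1 and the minimizer is not unique. If the non-smooth term is twice epi-differentiable, for instance semi-algebraic, we bound the rate in closed form. For moderate inertia the bound equals the non-degenerate rate, and tuned inertia gives the accelerated rate $1-\sqrt{\gamma\mu}+O(\gamma\mu)$ even at degenerate, non-isolated minimizers. For FISTA the bound is strictly worse than the non-degenerate rate, and polyhedral examples show that this loss is real. In the exceptional case, FISTA with inertia $1-\alpha/k+O(k^{-2})$ has objective error $o(k^{-2\alpha})$, and this cannot be improved, even in the plane.

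## 1 Introduction

### 1.1 Non-smooth optimization

The Lasso, total variation regularization and low-rank recovery are all instances of

$$\min_{x\in\mathbb R^n}\ \Phi(x):=F(x)+R(x). \tag{$\mathcal P$}$$

We assume throughout:

**(H.1)** $R$ is proper, convex and lower semi-continuous (lsc);

**(H.2)** $F$ is convex and differentiable, and $\nabla F$ is $1/\beta$-Lipschitz;

**(H.3)** $S:=\mathrm{Argmin}(\Phi)$ is non-empty. We write $\Phi^\star=\min\Phi$.

The function $\Phi$ has *quadratic growth* at $x^\star\in S$ if, for some $\mu>0$,

$$\Phi(x)-\Phi^\star\ge\tfrac\mu2\,\mathrm{dist}(x,S)^2\quad\text{for all $x$ near $x^\star$}. \tag{QG}$$

### 1.2 Forward–Backward-type splitting methods

We study the scheme of Liang, Fadili and Peyré [22]. Given $x_{-1},x_0$, inertial parameters $a_k,b_k\in[0,1]$ and step-sizes $\gamma_k>0$, it reads

$$\begin{aligned}&y_{a,k}=x_k+a_k(x_k-x_{k-1}),\qquad y_{b,k}=x_k+b_k(x_k-x_{k-1}),\\&x_{k+1}=\mathrm{prox}_{\gamma_kR}\big(y_{a,k}-\gamma_k\nabla F(y_{b,k})\big).\end{aligned}\tag{1.1}$$

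FB is the case $a_k=b_k=0$. By *FISTA* we mean (1.1) with $x_{-1}=x_0$, $\gamma_k\equiv\gamma\le\beta$ and $b_k=a_k\to1$, where $a_1=0$, $a_k>0$ for $k\ge2$, and

$$\pi_k:=\textstyle\prod_{j=2}^{k-1}a_j\asymp k^{-\alpha}\quad\text{for some }\alpha>1 .$$

The original rule [4] has $\alpha=3$, and the rule $a_k=\frac{k-1}{k+q}$, $q>2$, of [7] has $\alpha=q+1$. The iterates converge for both rules [6, 7, 16].

As in [22], the local analysis starts from a convergent sequence:

**(H.4)** $x_k\to x^\star\in S$, $F$ is $C^2$ near $x^\star$, and $(a_k,b_k,\gamma_k)\to(a,b,\gamma)$ with $\gamma\in\,]0,2\beta[$.

The quantity of interest is the rate

$$r^\star:=\limsup_{k\to\infty}\|x_k-x^\star\|^{1/k}\in[0,1].$$

Thus $\|x_k-x^\star\|=O(r^k)$ for every $r>r^\star$, and linear convergence means $r^\star<1$.

Let $T$ be the orthogonal complement of the subspace parallel to $\partial R(x^\star)$. The main result of [22] (Theorems 4.11 and 4.13) assumes that $R$ is *partly smooth* at $x^\star$. This means that there is a $C^2$ manifold $\mathcal M\ni x^\star$ with tangent space $T$ at $x^\star$, along which $R$ is $C^2$ and $\partial R$ is continuous at $x^\star$. It also assumes non-degeneracy and restricted injectivity:

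$$-\nabla F(x^\star)\in\mathrm{ri}\,\partial R(x^\star),\tag{ND}$$

$$\ker\nabla^2F(x^\star)\cap T=\{0\}.\tag{RI}$$

The iterates then reach $\mathcal M$ in finite time, and $r^\star$ is at most the spectral radius of a linearization $M$. This matrix is analysed in [22] when $b=a$ or when $R$ is locally polyhedral.

### 1.3 Contributions

Without (ND), the iterates may move between different faces of $R$ forever, so there is no single linearization. Our analysis therefore does not use identification.

**Linear convergence under quadratic growth.** Theorem 3.1 gives $r^\star<1$ for every convex $R$, under (QG) and an explicit condition on $(a,b,\gamma)$, provided that $a<1$ or $S=\{x^\star\}$. In particular, FISTA converges linearly on every Lasso problem with a unique solution.

**An explicit rate.** Our main result is Theorem 3.5. If $R$ is twice epi-differentiable, $b=a$ and $\gamma\le\beta$, then

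$$r^\star\le\varrho(a,\kappa)\ \text{ if }S=\{x^\star\},\qquad r^\star\le\max\{a,\varrho(a,\kappa)\}\ \text{ in general}.$$

Here $\kappa\ge\gamma\mu$ is a second-order constant of the problem and $\varrho$ is given by (3.3). Theorem 4.1 shows that the bound is attained on an open region of parameters $(a,\kappa)$ and on infinitely many curves outside it. In the non-degenerate case, the same method recovers the theorems of [22] and extends them to $a\ne b$ for all partly smooth $R$ (Theorem 3.6).

**FISTA with several minimizers.** Theorem 4.2 gives the exact worst case of FISTA under (QG): $o(k^{-2\alpha})$ for the values and $O(k^{1-\alpha})$ for the iterates. So the exception in Theorem 3.1 is necessary, even for the values.

### 1.4 Related work

Linear convergence under error bounds is known for FB [5, 10] and for $b_k=a_k$ bounded away from 1 [27]. The new parts of Theorem 3.1 are the case $a=1$ and the range of parameters. For FISTA, linear convergence was proved for the Lasso with a unique, strictly complementary solution in [26] (see also [17]), and for strongly convex $F$ in [3, 20]. Constant inertia with strongly convex $F$ is treated in [21]. Weaker forms of identification for degenerate problems appear in [8, 12].

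Under (QG) without uniqueness, the closest results are those of Aujol, Dossal, Labarrière and Rondepierre. For constant inertia, [1] reduces the objective error by a factor $1-c\sqrt{\beta\mu}$ per iteration, with $c<1$. That estimate is global and needs no second-order regularity. Ours is asymptotic and reaches $c=2$, the value for quadratic functions. For FISTA, [2] gives $O(k^{-2\alpha/3})$ when $\alpha\ge3+3/\sqrt2$. Theorem 4.2 triples this exponent and shows that the new one is optimal; compare [28] on the remainder in the general Chambolle–Dossal estimate. Optimal local rates at non-isolated minimizers were obtained in [13, 18] when the whole objective is at least $C^2$.

Several tools come from elsewhere:

- The energy estimates follow the pattern of [3, 17, 20, 27].
- The rescaling times in Proposition 3.3 are Pólya peaks [11].
- Theorem 3.6(i) is a statement of Perron type [23].
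- Averaging the subgradient inequality along an orbit is the multiplier idea of [19].
- Regular polygons produce heavy-ball cycles in [14]. Pokutta and Stellato [24] use planar spirals to find the exact rate of Nesterov's method, with its standard parameters, on smooth strongly convex functions.

### 1.5 Notations

$\mathrm P_\Omega$ and $\iota_\Omega$ are the projector onto, and the indicator of, a closed convex set $\Omega$. We write $A=\nabla^2F(x^\star)$ and $v_k=x_k-x_{k-1}$. The normal cone to $S$ at $x^\star$ is $\mathcal N$, so $\mathcal N=\mathbb R^n$ when $S=\{x^\star\}$. The letter $C$ denotes positive constants independent of the iteration index. Results of [22] are numbered as in its arXiv version.

**Paper organization.** Section 2 describes the local geometry, Section 3 states the convergence results, and Section 4 gives examples and lower bounds. Proofs are in Sections A–C. Assumptions (H.1)–(H.4) hold throughout Sections 2 and 3.

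## 2 Second-order structure at a degenerate minimizer

### 2.1 An enlarged active subspace

Set $\Psi(x)=R(x)-R(x^\star)+\langle\nabla F(x^\star),x-x^\star\rangle$. Optimality of $x^\star$ and convexity of $F$ give $0\le\Psi\le\Phi-\Phi^\star$. Define

$$V=\{e:\ \pm\varepsilon e\in\partial\Psi(x^\star)\text{ for some }\varepsilon>0\},\qquad E=V^\perp .$$

Under (ND) we have $E=T$. In general, the following estimate takes the place of identification.

**Lemma 2.1.** *$V$ is a subspace, and $\|\mathrm P_V(x-x^\star)\|\le C\Psi(x)$ for all $x$. In particular $S\subset x^\star+E$.*

We shall use the symmetric matrices

$$H=\gamma\,\mathrm P_EA\,\mathrm P_E,\qquad G=\mathrm{Id}-H,\qquad B=a\,\mathrm{Id}-bH .$$

### 2.2 Twice epi-differentiability

**Definition 2.2** ([25, Chapter 13])**.** Let $\Psi_t(h)=\gamma\Psi(x^\star+th)/t^2$. We call $R$ *twice epi-differentiable* (at $x^\star$ for $-\nabla F(x^\star)$) if $\Psi_t$ epi-converges to a function $\psi$ as $t\downarrow0$. That is, for every $t_i\downarrow0$ and every $h$:

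- $\liminf\Psi_{t_i}(h_i)\ge\psi(h)$ whenever $h_i\to h$;
- $\Psi_{t_i}(h_i)\to\psi(h)$ for some *recovery sequence* $h_i\to h$.

This is weaker than the assumptions of [22]. Part (i) below is folklore and part (ii) is known (see [15]); we include short proofs.

**Proposition 2.3.** *$R$ is twice epi-differentiable in each of the following cases.*

(i) *$R$ is semi-algebraic, or more generally definable in an o-minimal structure.*

(ii) *$R$ is partly smooth at $x^\star$ and* (ND) *holds. Then $\psi(h)=\frac12\langle Uh,h\rangle+\iota_T(h)$, where $U\succeq0$ is $\gamma$ times the Riemannian Hessian of $\Psi$ on $\mathcal M$ at $x^\star$.*

The second-order model of $\gamma\Phi$ is $\varphi(h):=\psi(h)+\frac12\langle Hh,h\rangle$.

**Lemma 2.4.** *Let $R$ be twice epi-differentiable.*

(i) *$\psi$ and $\varphi$ are convex, lsc, non-negative and positively 2-homogeneous. They vanish at $0$ and their domain lies in $E$. If $g\in\partial\varphi(h)$, then $\langle g,h\rangle=2\varphi(h)$ and $\lambda g\in\partial\varphi(\lambda h)$ for all $\lambda>0$.*

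(ii) *If $d\in S-x^\star$, then $Hd=0$ and $\varphi(d)=0$.*

(iii) *Under* (QG), *$2\varphi(h)\ge\gamma\mu\|h\|^2$ for all $h\in\mathcal N$.*

Since $G\preceq\mathrm{Id}$, condition (QG) therefore implies

$$\kappa:=\inf\Big\{\frac{2\varphi(h)}{\langle Gh,h\rangle}:\ h\in\mathcal N,\ \langle Gh,h\rangle>0\Big\}\in[\gamma\mu,+\infty].\tag{2.1}$$

**Remark 2.5.** Under the assumptions of [22] with $\gamma\le\beta$, the number $\eta:=1/(1+\kappa)$ is the largest eigenvalue of $(\mathrm{Id}+U)^{-1}G$ on $T$. This is the local rate of FB found there.

## 3 Local linear convergence of FB-type methods

### 3.1 Linear convergence under quadratic growth

**Theorem 3.1.** *Suppose that* (QG) *holds and that*

$$|a-bs|+s/2<1\quad\text{for every non-zero eigenvalue $s$ of $H$}.\tag{3.1}$$

*If $a<1$ or $S=\{x^\star\}$, then $r^\star<1$.*

**Remark 3.2.**

(i) For $b=a$, condition (3.1) reads $\|H\|<\frac{2(1+a)}{1+2a}$, which holds whenever $\gamma<4\beta/3$. For polyhedral $R$ under (ND) and (RI), this is the necessary and sufficient stability condition (4.12) of [22].

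(ii) By (B.1), we always have $\limsup(\Phi(x_k)-\Phi^\star)^{1/k}\le(r^\star)^2$.

### 3.2 Locally homogeneous iteration

The next proposition replaces linearization. It produces an exact orbit of the second-order model, defined for all positive and negative times, which retains the rate of $(x_k)$.

**Proposition 3.3.** *Let $R$ be twice epi-differentiable and $r=r^\star>0$. There is a sequence $(h_j)_{j\in\mathbb Z}$ in $E$ with $\|h_0\|=1$, $\|h_j\|\le r^j$ and*

$$(G+B)h_j-Bh_{j-1}-h_{j+1}\in\partial\psi(h_{j+1})\qquad\text{for all }j\in\mathbb Z.\tag{3.2}$$

### 3.3 The rate of convergence

For $a\in[0,1]$ and $r\in\,]0,1]$, define

$$K_a(r)=\begin{cases}\dfrac{(1-r)(r-a)}{r^2}&\text{if }r^2+(1+a)r\ge3a,\\[2mm]\dfrac{(a-r^2)(a+r)(1+r)}{2ar^2}&\text{if }2a-r^2\le r^2+(1+a)r<3a,\\[2mm]\dfrac a{r^2}-1+\dfrac{(1+a)^2}{8a}&\text{otherwise}.\end{cases}\tag{3.3}$$

**Lemma 3.4.** *Let*

$$Q(c)=-1+\frac{(1+a)c}r-\frac{a(2c^2-1)}{r^2},\qquad \ell(c)=\frac{1+a}r-\Big(1+\frac a{r^2}\Big)c .$$

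*Then $K_a(r)=\max\{Q(c):\ |c|\le1,\ Q(c)\ge\ell(c)\}$, and $K_a$ is a decreasing bijection from $]0,1]$ onto $[0,+\infty[$.*

We set $\varrho(a,\kappa)=K_a^{-1}(\kappa)$ and $\varrho(a,+\infty)=0$.

**Theorem 3.5 (Rate without (ND) and (RI)).** *Suppose that* (QG) *holds, $R$ is twice epi-differentiable, $b=a\in[0,1]$, and $H\preceq\mathrm{Id}$ (for instance $\gamma\le\beta$). With $\kappa$ as in* (2.1),

$$r^\star\le\max\{a,\varrho(a,\kappa)\}.$$

*If $S=\{x^\star\}$, then $r^\star\le\varrho(a,\kappa)<1$.*

### 3.4 The non-degenerate case

**Theorem 3.6.** *Let $R$ be partly smooth at $x^\star$ and let* (ND) *hold. Regard $U,H,G,B$ as operators on $T$, and put*

$$W=(\mathrm{Id}+U)^{-1},\qquad M=\begin{bmatrix}W(G+B)&-WB\\ \mathrm{Id}&0\end{bmatrix}.$$

(i) *Either $r^\star=0$, or $r^\star$ is the modulus of an eigenvalue of $M$.*

(ii) *If $(a,b)\neq(1,0)$, the spectral radius of $M$ is less than 1 if and only if*

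$$U+H\succ0\quad\text{and}\quad U+2(1+a)\mathrm{Id}-(1+2b)H\succ0\quad\text{on }T.$$

The first inequality follows from (RI). The second reduces to (4.9) of [22] when $U=0$, and to (4.12) when $b=a$. So the linear convergence theorems of [22] are special cases.

### 3.5 Discussion

**Moderate inertia.** On the first branch of (3.3), $\varrho(a,\kappa)$ is the larger root of $r^2-(1+a)\eta r+a\eta=0$. This is the characteristic equation (4.11) of [22]. The non-degenerate formula thus remains valid there although no manifold is identified. In particular $\varrho(0,\kappa)=\eta$.

**FISTA.** For $a=1$ the non-degenerate rate is $\sqrt\eta=1-\kappa/2+O(\kappa^2)$. On the other hand,

$$K_1(r)=\frac{(1+r)^3(1-r)}{2r^2}\quad\text{for }r\ge\tfrac{\sqrt5-1}2,\qquad\text{so}\qquad\varrho(1,\kappa)=1-\kappa/4+O(\kappa^2).$$

For small $\kappa$, FISTA locally needs up to twice as many iterations as FB under (ND). Without (ND) this factor becomes four, and Theorem 4.1 shows that it is reached.

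### 3.6 Acceleration

**Corollary 3.7.** *Suppose that* (QG) *holds, $R$ is twice epi-differentiable and $\gamma\le\beta$. Let $r\in\,]0,1[$ solve $2(1-r)^2=\gamma\mu\,r(3-r)$, and take $a=b=\frac{r(1+r)}{3-r}$. Then*

$$r^\star\le r=1-\sqrt{\gamma\mu}+O(\gamma\mu).$$

**Proof.** We have $r^2+(1+a)r=3a$ and $r-a=\frac{2r(1-r)}{3-r}>0$. Hence $K_a(r)=\gamma\mu\le\kappa$, and Theorem 3.5 applies. □

On quadratic functions, the best choice of $a=b$ gives $1-\sqrt{\gamma\mu}$ [22, (4.14)]. To leading order, degeneracy and non-uniqueness therefore cost nothing.

## 4 Examples and lower bounds

### 4.1 Linear inverse problems

Let $F(x)=\frac12\|Lx-y\|^2$ with an arbitrary matrix $L$. If $R$ is polyhedral, as are the $\ell_1$-norm, the $\ell_\infty$-norm and anisotropic total variation, then $\Phi$ is piecewise linear-quadratic and (QG) holds at every minimizer (see [10]). Theorems 3.1 and 3.5 and Corollary 3.7 then need no further regularity assumption. The $\ell_{1,2}$-norm and the nuclear norm are semi-algebraic, so for them only (QG) has to be checked.

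### 4.2 Tightness of the rate

Let $N\ge6$ be an integer and $a\in\,]0,1]$. Let $r_N\in\,]0,1[$ solve $r^2+(1+a)r=a(1+2\cos\frac{2\pi}N)$, and put $\kappa_N=K_a(r_N)$. These points lie on the second branch of (3.3).

**Theorem 4.1.**

(i) *If $\varrho(a,\kappa)$ lies on the first branch and $0<\kappa<+\infty$, then $r^\star=\varrho(a,\kappa)$ for some one-dimensional problem with constant $\kappa$. The term $a$ in Theorem 3.5 cannot be dropped.*

(ii) *There is a problem on $\mathbb R^3$ with $F$ quadratic, $R$ polyhedral, a unique minimizer and $\kappa=\kappa_N$, on which* (1.1) *with $a_k=b_k\equiv a$ and $\gamma_k\equiv\beta$ has an orbit with $r^\star=\varrho(a,\kappa_N)$.*

(iii) *Let $a=1$ and fix any FISTA rule. Over problems on $\mathbb R^4$ with $F$ quadratic, $R$ polyhedral, a unique minimizer and $\kappa\ge\kappa_N$, and over starting points $x_{-1}=x_0$, the supremum of $r^\star$ is*

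$$\varrho(1,\kappa_N)=2\cos(\pi/N)-1 .$$

In the examples for (ii) and (iii), $R$ is partly smooth and (RI) holds; only (ND) fails. The iterates run cyclically through the $N$ edges of a cone. For $N=6$ and $a=1$ we get $\kappa_N=3\sqrt3/4$ and the rate $\sqrt3-1\approx0.732$, whereas $\sqrt\eta\approx0.660$.

### 4.3 FISTA with several minimizers

In this subsection $F$ need not be $C^2$.

**Theorem 4.2.** *Fix a FISTA rule with exponent $\alpha>1$.*

(i) *If $x_k\to x^\star\in S$ and* (QG) *holds at $x^\star$, then*

$$\textstyle\sum_kk^{2\alpha}\big(\Phi(x_k)-\Phi^\star\big)<+\infty\qquad\text{and}\qquad\|x_k-x^\star\|=O(k^{1-\alpha}).$$

(ii) *For every positive sequence $\varepsilon_k\to0$, there are a closed convex set $S\subset\mathbb R^2$ and a point $x_0$ with the following property. FISTA with $F=0$, $R=\frac12\mathrm{dist}(\cdot,S)^2$ and $\gamma=1$ satisfies $\|x_k-x^\star\|\asymp k^{1-\alpha}$, and*

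$$\Phi(x_k)-\Phi^\star\ge\varepsilon_kk^{-2\alpha}\quad\text{for infinitely many }k.$$

**Remark 4.3.**

(i) The sequence in (ii) is also Nesterov's gradient method for $F=\frac12\mathrm{dist}(\cdot,S)^2$ with step $1/2$. For the original FISTA rule, the exact worst case under (QG) is thus $o(k^{-6})$, for smooth as well as composite problems.

(ii) Theorem 4.15 of [22] removes (RI) for locally polyhedral $R$ under (ND). It does not hold for FISTA. In the first stage of our construction, $\Phi$ vanishes near the limit, so its hypotheses are met, and yet $\|x_k-x^\star\|\asymp k^{1-\alpha}$.

## 5 Discussion and conclusion

In the parameter range (3.1), local linear convergence of FB-type methods follows from quadratic growth, together with uniqueness when the inertia tends to 1. For $b=a$, non-degeneracy affects only the value of the worst-case rate, and only for large inertia.

Three limitations remain. The estimates are asymptotic. The explicit rate for degenerate problems requires $b=a$ and $H\preceq\mathrm{Id}$. Finally, we do not claim that $\varrho(a,\kappa)$ is attained outside the parameters listed in Theorem 4.1.

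## A Proofs of Section 2

**Proof of Lemma 2.1.** The set $\partial\Psi(x^\star)$ is convex and contains $0$, so $V$ is a subspace. Take an orthonormal basis $(e_i)$ of $V$ and $\varepsilon>0$ with $\pm\varepsilon e_i\in\partial\Psi(x^\star)$ for all $i$. Then $\Psi(x)\ge\varepsilon|\langle e_i,x-x^\star\rangle|$. Finally, $\Psi=0$ on $S$. □

**Proof of Proposition 2.3.** (i) For $z\in\mathbb R^{n+1}$, the function $t\mapsto\mathrm{dist}(z,\mathrm{epi}\,\Psi_t)$ is definable and bounded by $\|z\|$. A definable function of one variable is monotone on some interval $]0,t_0[$ [9, Chapter 3], so this one has a limit as $t\downarrow0$. The inner and outer limits of the epigraphs therefore coincide, which is epi-convergence.

(ii) Write $\mathcal M$ near $x^\star$ as a $C^2$ graph $\Gamma(h)=x^\star+h+o(\|h\|)$ over $T$. The $C^2$ function $\Psi\circ\Gamma$ attains its minimum $0$ at $0$. Hence $\gamma\Psi(\Gamma(h))=\frac12\langle Uh,h\rangle+o(\|h\|^2)$ with $U\succeq0$.

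Let $t_i\downarrow0$ and $h_i\to h$. If $h\notin T=E$, Lemma 2.1 gives $\Psi_{t_i}(h_i)\to+\infty$. If $h\in T$, then $(\Gamma(t_ih)-x^\star)/t_i$ is a recovery sequence.

For the lower bound when $h\in T$, let $z_i=x^\star+t_ih_i$ and let $z_i'$ be a nearest point of $\mathcal M$. Then $\|z_i-z_i'\|=o(t_i)$, so $\gamma\Psi(z_i')/t_i^2\to\frac12\langle Uh,h\rangle$. It remains to show that $\Psi(z_i)\ge\Psi(z_i')$ for large $i$.

Suppose that this fails along a subsequence. We may assume that the unit normals $(z_i-z_i')/\|z_i-z_i'\|$ converge to some $e\in T^\perp=V$. Continuity of $\partial R$ along $\mathcal M$ provides $g_i\in\partial\Psi(z_i')$ with $g_i\to\varepsilon e$ for some $\varepsilon>0$. Then $\Psi(z_i)-\Psi(z_i')\ge\langle g_i,z_i-z_i'\rangle>0$ for large $i$, a contradiction. □

**Proof of Lemma 2.4.** (i) An epi-limit of non-negative convex functions is non-negative, convex and lsc. We have $\Psi_t(0)=0$ and $\Psi_t(\lambda h)=\lambda^2\Psi_{\lambda t}(h)$, and Lemma 2.1 gives $\mathrm{dom}\,\psi\subset E$. The scaling of subgradients follows from homogeneity. The identity $\langle g,h\rangle=2\varphi(h)$ follows from $(\lambda^2-1)\varphi(h)\ge(\lambda-1)\langle g,h\rangle$ for all $\lambda>0$.

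(ii) The functions $\Psi$ and $\Phi-\Phi^\star-\Psi$ vanish at $x^\star+td$ for $t\in[0,1]$. The first gives $\psi(d)=0$. The second gives $\langle Ad,d\rangle=0$, so $Ad=0$. As $d\in E$, we get $Hd=0$.

(iii) Let $h\in\mathcal N\cap\mathrm{dom}\,\varphi$, with recovery sequence $(h_i)$. Then $\gamma(\Phi(x^\star+t_ih_i)-\Phi^\star)/t_i^2\to\varphi(h)$, while $\mathrm{dist}(x^\star+t_ih_i,S)\ge t_i(\|h\|-\|h-h_i\|)$. Now apply (QG). □

## B Proofs of Section 3

Put $e_k=\gamma(\Phi(x_k)-\Phi^\star)$. The optimality condition for (1.1) gives

$$g_{k+1}:=\gamma_k^{-1}(a_kv_k-v_{k+1})+\nabla F(x_{k+1})-\nabla F(y_{b,k})\in\partial\Phi(x_{k+1}).$$

Consequently

$$\|g_{k+1}\|\le C(\|v_k\|+\|v_{k+1}\|),\qquad e_{k+1}\le\gamma\|g_{k+1}\|\,\mathrm{dist}(x_{k+1},S),\tag{B.1}$$

and both $g_k$ and $e_k$ tend to $0$.

**Proof of Theorem 3.1.** Let $m_k=e_k+\|v_k\|^2$ and $\omega_k=m_{k-1}+m_k+m_{k+1}$. All estimates below are for large $k$. Lemma 2.1 gives

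$$\|\mathrm P_Vv_k\|+\|\mathrm P_Vv_{k+1}\|\le C\omega_k=o(\sqrt{\omega_k}).$$

By continuity of $\nabla^2F$, we have $\nabla F(x_{k+1})-\nabla F(y_{b,k})=A(v_{k+1}-bv_k)+o(\sqrt{\omega_k})$. Hence

$$\gamma\mathrm P_Eg_{k+1}=Bv_k-Gv_{k+1}+o(\sqrt{\omega_k}).\tag{B.2}$$

*Step 1: dissipation.* Convexity of $R$ and a Taylor expansion of $F$ at $x_{k+1}$ give

$$\begin{aligned}e_{k+1}-e_k&\le\gamma\langle g_{k+1},v_{k+1}\rangle-\tfrac\gamma2\langle Av_{k+1},v_{k+1}\rangle+o(\omega_k)\\&=\langle Bv_k,v_{k+1}\rangle-\langle(\mathrm{Id}-\tfrac12H)v_{k+1},v_{k+1}\rangle+o(\omega_k).\end{aligned}$$

Let $|B|=(B^2)^{1/2}$ and $L_k=e_k+\frac12\langle|B|v_k,v_k\rangle$. Then

$$L_{k+1}-L_k\le-D_k+o(\omega_k),\tag{B.3}$$

where

$$D_k=\langle(\mathrm{Id}-\tfrac12H-|B|)v_{k+1},v_{k+1}\rangle+\Big[\tfrac12\langle|B|v_{k+1},v_{k+1}\rangle-\langle Bv_k,v_{k+1}\rangle+\tfrac12\langle|B|v_k,v_k\rangle\Big].$$

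The bracket is non-negative on each eigenspace of $H$. Let $\Pi$ be the projector onto $\ker H$, where $B=a\,\mathrm{Id}$. By (3.1),

$$D_k\ge C^{-1}\|(\mathrm{Id}-\Pi)v_{k+1}\|^2+(1-a)\|\Pi v_{k+1}\|^2+\tfrac a2\|\Pi(v_{k+1}-v_k)\|^2.\tag{B.4}$$

Since $\Pi(Bv_k-Gv_{k+1})=-(1-a)\Pi v_{k+1}-a\Pi(v_{k+1}-v_k)$, it follows that

$$\|Bv_k-Gv_{k+1}\|^2\le C(D_{k-1}+D_k).\tag{B.5}$$

*Step 2: the dissipation controls $m_{k+1}$.* Let $\bar x=\mathrm P_Sx_{k+1}$. By (QG), $\|x_{k+1}-\bar x\|\le C\sqrt{e_{k+1}}$. By Lemma 2.1, $\|\mathrm P_V(x_{k+1}-\bar x)\|\le Ce_{k+1}$. Therefore

$$e_{k+1}\le\gamma\langle g_{k+1},x_{k+1}-\bar x\rangle\le C\|\mathrm P_Eg_{k+1}\|\sqrt{e_{k+1}}+C\|g_{k+1}\|e_{k+1}.$$

The last term is absorbed on the left, because $g_k\to0$. With (B.2) and (B.5) we obtain

$$e_{k+1}\le C(D_{k-1}+D_k)+o(\omega_k).$$

If $a<1$, then (B.4) gives $\|v_{k+1}\|^2\le CD_k$. If $S=\{x^\star\}$, then (QG) gives $\|v_{k+1}\|^2\le C(e_k+e_{k+1})$. In both cases

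$$m_{k+1}\le C(D_{k-2}+D_{k-1}+D_k)+o(\omega_{k-1}+\omega_k).$$

*Step 3: summation.* Together with (B.3), this yields

$$m_{k+1}\le C(L_{k-2}-L_{k+1})+\tfrac1{10}\textstyle\sum_{i=k-3}^{k+1}m_i .$$

Sum over $K\le k\le K'$, use $0\le L_k\le Cm_k$, absorb half of the sum on the left, and let $K'\to\infty$. The tails $\tau_K=\sum_{i\ge K}m_i$ are then finite and satisfy

$$\tau_{K+1}\le C(m_{K-3}+\dots+m_K)=C(\tau_{K-3}-\tau_{K+1}).$$

So $\tau_{K+1}\le\frac C{1+C}\tau_{K-3}$. Thus $\|v_k\|$ decays geometrically, and so does $\|x_k-x^\star\|\le\sum_{i>k}\|v_i\|$. □

**Proof of Proposition 3.3.** *Choice of times.* Put $s_k=r^{-k}\|x_k-x^\star\|$, so that $\limsup s_k^{1/k}=1$. Fix $i\ge1$. For $l\ge0$, let $k(l)$ maximize $s_k\exp(-|k-l|/i)$ over $k\ge0$. The maximum exists and is positive. By the triangle inequality,

$$s_k\le s_{k(l)}\exp(|k-k(l)|/i)\quad\text{for all }k\ge0 .$$

If $k(l)$ were bounded in $l$, we would have $s_l\le C\exp(-l/i)$, which is false. So we can choose $k_i=k(l)\ge i$.

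Set $t_i=\|x_{k_i}-x^\star\|\to0$ and $h^i_j=(x_{k_i+j}-x^\star)/t_i$. Then $\|h_0^i\|=1$, and $\|h^i_j\|\le r^j\exp(|j|/i)$ for $j\ge-k_i$. Along a diagonal subsequence, $h_j^i\to h_j$ for every $j\in\mathbb Z$, with $\|h_0\|=1$ and $\|h_j\|\le r^j$.

*Passage to the limit.* By (1.1),

$$\xi_{k+1}:=\gamma_k^{-1}(y_{a,k}-x_{k+1})-\nabla F(y_{b,k})+\nabla F(x^\star)\in\partial\Psi(x_{k+1}).$$

So $\gamma\xi_{k_i+j+1}/t_i\in\partial\Psi_{t_i}(h^i_{j+1})$. These vectors converge to

$$w=(1+a)h_j-ah_{j-1}-h_{j+1}-\gamma A\big((1+b)h_j-bh_{j-1}\big).$$

Evaluate the subgradient inequality along a recovery sequence for an arbitrary $h$. In the limit,

$$\psi(h)\ge\psi(h_{j+1})+\langle w,h-h_{j+1}\rangle .$$

Taking $h=0$ shows that every $h_j$ lies in $\mathrm{dom}\,\psi\subset E$. It follows that $\mathrm P_Ew\in\partial\psi(h_{j+1})$, which is (3.2). □

**Proof of Lemma 3.4.** Expanding gives

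$$Q(c)-\ell(c)=r^{-2}(1-c)\big[a(1+2c)-r^2-(1+a)r\big].\tag{B.6}$$

If $r^2+(1+a)r\ge3a$, only $c=1$ is feasible, and $Q(1)$ is the first branch.

Otherwise $a>0$, and the constraint means $c\ge c_0:=\frac{r^2+(1+a)r-a}{2a}$, where $c_0<1$. The concave quadratic $Q$ peaks at $c_1=\frac{(1+a)r}{4a}\in\,]0,1[$. The maximum is therefore at $\max\{c_0,c_1\}$, and $c_0\ge c_1$ exactly when $2r^2+(1+a)r\ge2a$. The values $Q(c_0)=\ell(c_0)$ and $Q(c_1)$ are the second and third branches.

The maximizer depends continuously on $r$, so $K_a$ is continuous. Each branch is strictly decreasing on its range:

- The first has derivative $(2a-(1+a)r)/r^3$. Its range lies in $r\ge\frac{2a}{1+a}$, because $(\frac{2a}{1+a})^2\le a$.
- The second equals $\frac1{2a}\big(a^2r^{-2}-r^2+(1+a)(ar^{-1}-r)\big)$.
- The third is $ar^{-2}$ plus a constant.

Finally $K_a(1)=0$, and $K_a(r)\to+\infty$ as $r\downarrow0$. □

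**Proof of Theorem 3.5.** Let $r=r^\star$. We may assume that $r>0$, and also that $r>a$ if $S\ne\{x^\star\}$. By Lemma 3.4 it suffices to prove $\kappa\le K_a(r)$.

Take $(h_j)$ from Proposition 3.3. Since $B=aG$, adding $Hh_{j+1}$ to (3.2) gives

$$G\big((1+a)h_j-ah_{j-1}-h_{j+1}\big)\in\partial\varphi(h_{j+1}).\tag{B.7}$$

*Step 1: $h_j\in\mathcal N$ for all $j$.* This is trivial if $S=\{x^\star\}$. Otherwise $a<r\le1$, so Theorem 3.1 applies and $r<1$.

Let $d\in S-x^\star$. By Lemma 2.4, $Gd=d$ and $\varphi$ vanishes on the ray $\mathbb R_+d$. Every subgradient $g$ of $\varphi$ therefore satisfies $\langle g,d\rangle\le0$.

With $\zeta_j=\langle h_j,d\rangle$, inclusion (B.7) now shows that $\zeta_j-a\zeta_{j-1}$ is non-decreasing in $j$. It tends to $0$ as $j\to+\infty$, so it is non-positive. Hence

$$\zeta_j\le a^m\zeta_{j-m}\le\|d\|\,r^j(a/r)^m\longrightarrow0\qquad(m\to\infty).$$

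Thus $\langle h_j,d\rangle\le0$, as required.

*Step 2: rescaling.* Put $u_j=r^{-j}h_j$ and $z_j=G^{1/2}u_j$. Both sequences are bounded. By (B.7) and homogeneity,

$$p_j:=G\Big(-u_j+\frac{1+a}ru_{j-1}-\frac a{r^2}u_{j-2}\Big)\in\partial\varphi(u_j).$$

Lemma 2.4(i), Step 1 and convexity give

$$\langle p_j,u_j\rangle=2\varphi(u_j)\ge\kappa\|z_j\|^2,\qquad\langle p_j,u_j-u_{j-1}\rangle\ge\varphi(u_j)-\varphi(u_{j-1}),\tag{B.8}$$

with the convention $\infty\cdot0=0$.

The sequence $(z_j)$ is not identically zero. Otherwise $p_0=0$ and $\varphi(u_0)=0$, whereas $1=\|z_0\|^2+\langle Hu_0,u_0\rangle\le\|z_0\|^2+2\varphi(u_0)$. In particular $\kappa<+\infty$.

*Step 3: averaging.* For a real sequence with $|f_j|\le C\sum_{|i|\le2}\|z_{j+i}\|^2$, define

$$\mathbb E_\varepsilon f_j=\frac{\sum_{j\in\mathbb Z}\exp(-\varepsilon|j|)\,f_j}{\sum_{j\in\mathbb Z}\exp(-\varepsilon|j|)\,\|z_j\|^2}.$$

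Consecutive weights have ratio $1+O(\varepsilon)$. So, as $\varepsilon\downarrow0$, these averages stay bounded and $\mathbb E_\varepsilon(f_j-f_{j-1})=O(\varepsilon)$. By the equality in (B.8), this applies to $f_j=\varphi(u_j)$.

Along some sequence $\varepsilon\downarrow0$, we have

$$\mathbb E_\varepsilon\langle z_j,z_{j-1}\rangle\to c\in[-1,1],\qquad\mathbb E_\varepsilon\langle z_j,z_{j-2}\rangle\to c' .$$

Averaging $\|z_j-2cz_{j-1}+z_{j-2}\|^2\ge0$ gives $c'\ge2c^2-1$. Therefore

$$\mathbb E_\varepsilon\langle p_j,u_j\rangle\to-1+\frac{(1+a)c}r-\frac{ac'}{r^2}\le Q(c),\qquad\mathbb E_\varepsilon\langle p_j,u_{j-1}\rangle\to\ell(c).$$

Averaging the two inequalities in (B.8) now gives $Q(c)\ge\kappa$ and $Q(c)\ge\ell(c)$. By Lemma 3.4, $\kappa\le K_a(r)$. □

**Proof of Theorem 3.6.** (i) Let $r=r^\star>0$. By Proposition 2.3(ii), (3.2) becomes $(\mathrm{Id}+U)h_{j+1}=(G+B)h_j-Bh_{j-1}$ in $T$. So $r^{-j}(h_j,h_{j-1})$, $j\in\mathbb Z$, is a bounded non-zero orbit of $M/r$.

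Suppose that $M/r$ has no eigenvalue of modulus 1. Boundedness as $j\to-\infty$ forces the stable component of the orbit to vanish. Boundedness as $j\to+\infty$ does the same for the unstable component. This is a contradiction.

(ii) The eigenvalues of $M$ are the numbers $\sigma$ for which

$$P(\sigma)=\sigma^2(\mathrm{Id}+U)-\sigma(G+B)+B$$

is singular. The two matrices in the statement are $P(1)$ and $P(-1)$. For real $\sigma$, the matrix $P(\sigma)$ is symmetric, and it is positive definite when $|\sigma|$ is large. If $P(1)$ or $P(-1)$ is not positive definite, then by continuity $M$ has a real eigenvalue with $|\sigma|\ge1$.

Conversely, let $P(\pm1)\succ0$ and $P(\sigma)z=0$ for a complex unit vector $z$. Put $u=z^*Uz\ge0$ and $s=z^*Hz\ge0$. Then $\sigma$ is a root of the real quadratic $z^*P(\cdot)z$, which is positive at $\pm1$.

The product of its roots is $(a-bs)/(1+u)$. This is less than 1, because $u+s>0$ and $(a,b)\neq(1,0)$. Non-real roots therefore have modulus less than 1. Real roots lie in the same component of $\mathbb R\setminus\{\pm1\}$, and the bound on their product forces this component to be $]-1,1[$. □

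## C Proofs of Section 4

**Proof of Theorem 4.1.** All examples have $\gamma_k\equiv\beta=1$ and $b_k=a_k$.

(i) Take $a_k\equiv a$. For $F=0$ and $R(x)=\kappa x^2/2$, the sequence $x_k=\varrho(a,\kappa)^k$ solves (1.1). For $F=R=0$ and $0<a<1$, the sequence $x_k=a^k$ solves (1.1), while $\kappa=+\infty$.

(ii) Identify $\mathbb R^2$ with $\mathbb C$, and let $\theta=2\pi/N$ and $c=\cos\theta$. Let $\nu$ be the gauge of the regular polygon with vertices $e^{ij\theta}$. Then $\nu\ge|\cdot|$, with equality on the rays through the vertices.

For $\kappa>0$ put $f=\kappa\nu^2/2$. At a point $w\ne0$ on one of these rays,

$$\partial f(w)=\{\lambda w:\ \mathrm{Re}\,\lambda=\kappa,\ |\mathrm{Im}\,\lambda|\le\kappa\tan(\theta/2)\}.\tag{C.1}$$

On $\mathbb C\times\mathbb R$, take $F(w,t)=t^2/2$ and $R=\iota_\Omega$, where $\Omega=\{(w,t):t\ge\sqrt\kappa\,\nu(w)\}$. The origin is the unique minimizer, (QG) holds, and $T=\{0\}$. Moreover $\varphi=\Phi$ and $\langle G(w,t),(w,t)\rangle=|w|^2$, so the constant (2.1) equals $\kappa$.

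The forward step sets $t$ to $0$. Minimizing over $t$ in the backward step shows that (1.1) is equivalent to $t_{k+1}=\sqrt\kappa\,\nu(w_{k+1})$ together with

$$(1+a_k)w_k-a_kw_{k-1}-w_{k+1}\in\partial f(w_{k+1}).\tag{C.2}$$

For $a_k\equiv a$ and $w_k=r^ke^{-ik\theta}$, the left side is $\lambda w_{k+1}$, where

$$\lambda=-1+(1+a)e^{i\theta}/r-ae^{2i\theta}/r^2 .$$

We have $\mathrm{Re}\,\lambda=Q(c)$ and $\mathrm{Re}(\lambda e^{-i\theta})=\ell(c)$. Hence

$$Q(c)-\ell(c)=\sin\theta\,\big(\tan(\theta/2)\,\mathrm{Re}\,\lambda-\mathrm{Im}\,\lambda\big).\tag{C.3}$$

For $r=r_N$ this vanishes by (B.6), and $Q(c)=\kappa_N$. By (C.1), inclusion (C.2) holds with $\kappa=\kappa_N$. The rate of this orbit is $r_N$.

(iii) The upper bound is Theorem 3.5. For $a=1$ we have $r_N=2\cos(\pi/N)-1$ and $r_N-c=(1-r_N^2)/2>0$. Fix $r\in\,]c,r_N[$. We construct an example with rate $r$ and

$$\kappa=-1+2c/r-\cos(2\theta)/r^2 .$$

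Since $cr>c^2>\cos2\theta$, this expression decreases in $r$ on $]c,r_N]$. So $\kappa>\kappa_N$.

*The tail of the orbit.* For this $r$, we have $\mathrm{Im}\,\lambda=2(r-c)\sin\theta/r^2>0$. By (B.6) and (C.3), we also have $\mathrm{Im}\,\lambda<\kappa\tan(\theta/2)$. Define

$$s_{k_0}=r,\qquad(1+\kappa)s_{k+1}=(1+a_k)c-a_k\cos(2\theta)/s_k\quad(k\ge k_0).$$

The limiting map, with $a_k=1$, fixes $r$. It is a strict contraction near $r$, because $|\cos2\theta|<2cr-\cos2\theta=(1+\kappa)r^2$. For large $k_0$, the sequence $s_k$ therefore stays as close to $r$ as we wish, and it converges to $r$.

Put $w_{k_0-1}=1$ and $w_k=s_ke^{-i\theta}w_{k-1}$ for $k\ge k_0$. The left side of (C.2) is then $\lambda_kw_{k+1}$, where $\mathrm{Re}\,\lambda_k=\kappa$ and $\lambda_k$ is close to $\lambda$. So (C.2) holds for all $k\ge k_0$.

Since $f$ is finite and $a_k>0$ for $k\ge2$, we can solve (C.2) backwards for $w_{k_0-2},\dots,w_1$. It then holds for all $k\ge2$.

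*The initialization.* We add one real variable $z$. Choose $g\in\partial f(w_2)$ and put $\xi=w_1-w_2-g$. Take $\Lambda>1+\sup_{k\ge1}|\langle\xi,w_k-w_2\rangle|$, and add to $R$ the polyhedral function

$$R_1(w,z)=\Lambda|z|+\max\{0,\ z-\Lambda+\langle\xi,w-w_2\rangle\}.$$

The iteration for $(w,z)$ is (C.2) with $f+R_1$ in place of $f$. Set $z_1=2\Lambda+1$, $z_2=\Lambda$, and $z_k=0$ for $k\ge3$. We check each step.

- For $k=0$, choose $(w_0,z_0)\in(w_1,z_1)+\partial(f+R_1)(w_1,z_1)$ and $x_{-1}=x_0$.
- For $k=1$, we have $a_1=0$ and $(w_1-w_2,z_1-z_2)=(g+\xi,\Lambda+1)\in\partial(f+R_1)(w_2,z_2)$.
- For $k\ge2$, the maximum in $R_1$ vanishes near $(w_{k+1},0)$, and $(1+a_k)z_k-a_kz_{k-1}\in[-\Lambda,\Lambda]$.

So this is a FISTA sequence, and its rate is $r$. Near the origin $R_1=\Lambda|z|$, so the minimizer is still unique and the constant (2.1) is still $\kappa$. Letting $r\uparrow r_N$ finishes the proof. □

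**Proof of Theorem 4.2.** Write $y_k=y_{a,k}$, and keep the notation $e_k,g_k$ of Section B.

(i) The function $\Theta=\frac12\|\cdot\|^2-\gamma F$ is convex with 1-Lipschitz gradient, and $\nabla\Theta(y_k)-\nabla\Theta(x_{k+1})=\gamma g_{k+1}$. The standard lower bound on its Bregman distance reads

$$\gamma F(x_{k+1})\le\gamma F(y_k)+\gamma\langle\nabla F(y_k),x_{k+1}-y_k\rangle+\tfrac12\|x_{k+1}-y_k\|^2-\tfrac{\gamma^2}2\|g_{k+1}\|^2 .$$

Add the two convexity inequalities

$$\begin{aligned}\gamma F(y_k)&\le\gamma F(x_k)+\gamma\langle\nabla F(y_k),y_k-x_k\rangle,\\ \gamma R(x_{k+1})&\le\gamma R(x_k)+\langle y_k-x_{k+1}-\gamma\nabla F(y_k),v_{k+1}\rangle.\end{aligned}$$

The result is

$$e_{k+1}+\tfrac12\|v_{k+1}\|^2+\tfrac{\gamma^2}2\|g_{k+1}\|^2\le e_k+\tfrac12a_k^2\|v_k\|^2 .$$

For large $k$, (B.1) and (QG) give $\frac{\gamma^2}2\|g_{k+1}\|^2\ge\frac{\gamma\mu}4e_{k+1}$. Put $J_k=(1+\frac{\gamma\mu}4)e_k+\frac12\|v_k\|^2$. As $a_k\to1$, we obtain for large $k$

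$$J_{k+1}\le a_k^2J_k-\tfrac{\gamma\mu}8e_k .\tag{C.4}$$

Divide by $\pi_{k+1}^2$ and sum. This gives $\sum e_k/\pi_{k+1}^2<+\infty$ and $\|v_k\|=O(\pi_k)$, which proves (i).

(ii) The iteration is $x_{k+1}=\frac12(y_k+p_k)$ with $p_k=\mathrm P_Sy_k$. Put $u_k=v_k/\pi_k$ for $k\ge2$. Call step $k$ *free* if $y_k\in S$; in that case $u_{k+1}=u_k$.

*Step 1: rebound on a half-plane.* Suppose that $S$ is a half-plane. Let $\delta_j$ and $\hat\delta_j$ be the signed distances of $x_j$ and $y_j$ to its boundary, counted positive outside. Then $\delta_{j+1}=\hat\delta_j/2$ if $\hat\delta_j>0$, and $\delta_{j+1}=\hat\delta_j$ otherwise.

If $\hat\delta_k>0$, there is a first $l>k$ with $\hat\delta_l\le0$. Otherwise the ratios $\sigma_j=\delta_j/\delta_{j-1}$ would be positive for large $j$ and would satisfy

$$2\sigma_{j+1}=1+a_j-a_j/\sigma_j\le2\sigma_j+1+a_j-2\sqrt{2a_j}.$$

Since $1+a_j-2\sqrt{2a_j}\to2-2\sqrt2<0$, this would force $\sigma_j\to-\infty$.

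We then have $\delta_l>0\ge\delta_{l+1}$. So all steps $j\ge l$ are free. The points $x_l,x_{l+1},\dots$ lie on a line crossing the boundary between $x_l$ and $x_{l+1}$, and they converge to an interior point.

Suppose in addition that $k$ is large, $x_k$ lies on the boundary, and $u_k$ makes an angle $\theta<\pi/2$ with it. The tangential component of $u_j$ is constant for $j\ge k$. Apply (C.4) to the one-dimensional iteration $(\delta_j)$, for which $\gamma=\mu=1$, (QG) is global and $e_k=0$. It shows that the normal component of $u_j$ never exceeds that of $u_k$ in absolute value. Hence

$$\angle(u_j,u_k)\le2\theta,\qquad\|u_k\|\cos\theta\le\|u_j\|\le\|u_k\|\qquad(j\ge k).\tag{C.5}$$

*Step 2: induction.* Let $x_0=(-1,0)$. We construct closed convex sets $S_0\supset S_1\supset\cdots$ and increasing times $l_i$ such that the FISTA sequence for $S_i$ has the following properties.

(a) All steps $j\ge l_i$ are free. The points $x_j$, $j\ge l_i$, move with constant $u_j=u^{(i)}\ne0$ along a line $\mathcal L_i$ of non-negative slope, and they converge to an interior point of $S_i$.

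(b) Every $v_j$, $j\ge1$, makes an angle at most $1-2^{-i}$ with the positive horizontal axis.

(c) Every $p_j$ with $j<l_i$ lies on or above $\mathcal L_i$, and not to the right of $x_{l_i}$.

Let $S_0$ be the right half-plane. Step 1 gives (a)–(c), with $\mathcal L_0$ the horizontal axis and $l_0=l+1$.

Given stage $i$, set $\theta=2^{-i-2}$ and take a large $k>l_i$. Rotate $\mathcal L_i$ counterclockwise by $\theta$ about $x_k$ to obtain a line $\mathcal W$. Let $\mathcal H$ be the closed half-plane above $\mathcal W$, and set $S_{i+1}=S_i\cap\mathcal H$.

To the left of $x_k$, the line $\mathcal W$ lies below $\mathcal L_i$. By (a)–(c), $\mathcal H$ therefore contains every $p_j$ with $j<k$. So $x_0,\dots,x_k$ are unchanged when $S_i$ is replaced by $S_{i+1}$.

From time $k$, run the iteration for $\mathcal H$ alone. It is a rebound with $\hat\delta_k=\pi_{k+1}\|u^{(i)}\|\sin\theta$. By (C.5), its points $x_j,y_j,p_j$ stay within $C\sum_{j>k}\pi_j$ of $x_k$. For large $k$, these points and their limit lie in the interior of $S_i$. This is therefore also the iteration for $S_{i+1}$.

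Step 1 now gives (a) and (b), with $l_{i+1}=l+1$. To check (c), note that $\mathcal L_{i+1}$ is steeper than $\mathcal W$ and crosses it to the right of $x_l$. For $k\le j<l$, the point $p_j$ is the projection of $x_{j+1}$ from below onto $\mathcal W$, which has positive slope. So $p_j$ lies to the left of $x_{j+1}$. Thus every $p_j$ with $j<l$ lies in $\mathcal H$ and not to the right of $x_l$, hence above $\mathcal L_{i+1}$. Finally $p_l=x_{l+1}\in\mathcal L_{i+1}$. This proves (c).

Neither $\theta$ nor $u^{(i)}$ depends on $k$. We can therefore also choose $k$ so large that

$$\tfrac12\|x_{k+1}-p_k\|^2=\tfrac18\pi_{k+1}^2\|u^{(i)}\|^2\sin^2\theta\ge\varepsilon_{k+1}(k+1)^{-2\alpha}.\tag{C.6}$$

*Step 3: the limit set.* Let $S=\bigcap_iS_i$. Each of the points $x_j,y_j,p_j$ is eventually independent of the stage. The final $p_j$ lies in every $S_i$ and equals $\mathrm P_{S_i}y_j$ for large $i$, so $p_j=\mathrm P_Sy_j=\mathrm P_Sx_{j+1}$.

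The final sequence is therefore FISTA for $S$, and the left side of (C.6) is $\Phi(x_{k+1})-\Phi^\star$. This gives the lower bound on the values.

By (C.5), for $j\ge l_0$ the norms $\|u_j\|$ lie between $\|u^{(0)}\|\prod_i\cos(2^{-i-2})>0$ and $\|u^{(0)}\|$. Together with (b), this gives $\|x_k-x^\star\|\asymp\sum_{j>k}\pi_j\asymp k^{1-\alpha}$. □
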